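\documentclass{article}

\usepackage{amsmath}

\usepackage{amsthm}

\begin{document}

\begin{center}
\large \textbf{p-Parts of Stabilizers in Affine Permutation Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\bigskip

\begin{center}
\textbf{ABSTRACT}
\end{center}

\medskip

\noindent Let $p$ be a prime and let $(G,\Omega)$ be a finite solvable
primitive permutation group of order divisible by $p^2$. Gluck proved that
some set-stabilizer $S$ in $G$ satisfies $1<|S|_p<|G|_p$. We give a short
elementary proof, which constructs the required set and applies to every
finite affine group, solvable or not.

\bigskip
\bigskip

\noindent Key words: set-stabilizer, affine group, solvable primitive group

\bigskip

\noindent MSC: 20B15, 20D20

\newpage

\begin{center}
\textbf{0. Introduction}
\end{center}

Questions about heights of characters lead to questions about the Sylow
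subgroups of set-stabilizers. For instance, Giudici, Liebeck, Praeger, Saxl,
and Tiep [3, Theorem 2] determined the primitive groups of order divisible
by $p$ in which all set-stabilizers have $p^{\prime}$-index, a result used
in work on Brauer's height zero conjecture. With the Eaton-Moret\'{o}
conjecture in view, Gluck [4] called a permutation group $p$-moderate if
$p$ divides both the order and the index of some set-stabilizer. His
Theorem A states that a solvable primitive group is $p$-moderate as soon as
$p^2$ divides its order.

The proof in [4], the only earlier one we know of, first reduces to the case of a
primitive module, using the classification in [3]. It then appeals to
Dolfi's regular orbit theorem [2] for odd $p$. For $p=2$ it needs the
structure theory of solvable primitive linear groups and the
computer-assisted classification of Holt and Yang [5].

We prove Theorem A using only linear algebra and basic Sylow theory. A
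solvable primitive group is an affine group on a vector space $V$, and the
only difficulty arises when $p$ does not divide $|V|$. In that case we take
a linear element $t$ of order $p$ whose fixed space $U$ is as large as
possible. Our set is the union of a suitable subset of $U$ and one
nontrivial $\langle t\rangle$-orbit. If $p^2$ divided the order of its
stabilizer, we would find an element of order $p$ with a larger fixed space.
So the stabilizer has $p$-part exactly $p$. This argument uses neither
solvability nor irreducibility, and in the last section we record the
resulting extension of Theorem A to all affine groups.

Two ingredients come from [4]. One is the short argument for the case where
$p$ divides $|V|$; see [4, Theorem 1.3(1)]. The other is the use of a set
consisting of one orbit of length $p$ and some fixed points, the two parts
being preserved separately by an abelian $p$-subgroup. In [4, Section 2]
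such sets contain at most two fixed points, and are mostly obtained from
regular orbits. Here the maximal choice of $U$ and Lemma 1.2 take the place
of both the reduction and the regular orbit theorems.

Lemma 1.2 provides a subset of $U$ whose stabilizer in $GL(U)$ is unipotent.
It is related to work on distinguishing numbers, where one asks for a trivial
stabilizer. Chan [1] constructed a subset with trivial stabilizer when the
field is large compared with the dimension, and observed that none exists for
$GL(2,2)$ or $GL(2,3)$; see [6] for the other small fields. Asking only for a
unipotent stabilizer removes the exceptions and allows a proof of a few lines.

\bigskip

\begin{center}
\textbf{1. A lemma on linear groups}
\end{center}

\bigskip

\noindent \textit{Notation and definitions.} All groups are finite and act on
the right. The letters $p$ and $q$ denote primes, and $n_p$ is the largest
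power of $p$ dividing $n$. Let $V$ be a finite vector space over $GF(q)$ and
let $H\leq GL(V)$. The affine group $G=VH$ consists of the permutations
$x\mapsto xh+b$ of $V$, with $h\in H$ and $b\in V$. We identify $V$ with the
normal subgroup of translations, and write $C_V(h)$ for the fixed space of
$h\in H$. For $X\subseteq V$ we put
$$\sigma(X)=\sum_{x\in X}x,$$
with $\sigma(\emptyset)=0$. A linear map $g$ is unipotent if $g-1$ is
nilpotent. Its order is then a power of $q$, because
$g^{q^k}-1=(g-1)^{q^k}=0$ for large $k$.

As in [4], a permutation group $(G,\Omega)$ is called $p$-moderate when
$1<|\mathrm{Stab}_G(\Delta)|_p<|G|_p$ for some $\Delta\subseteq\Omega$.
Here $\mathrm{Stab}_G(\Delta)$ is the setwise stabilizer.

We include the following classical fact for completeness.

\medskip

\noindent \textbf{Proposition 1.1} If a primitive permutation group
$(G,\Omega)$ has an abelian minimal normal subgroup, then it is affine.
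In particular this holds if $G$ is nontrivial and solvable.

\medskip

\noindent \textit{Proof.} Such a subgroup $V$ is an elementary abelian
$q$-group for some $q$. Its orbits are blocks, so it is transitive, and being
abelian it is regular. Let $H$ be the stabilizer of a point $\alpha$, so that
$G=VH$, and identify $\alpha v\in\Omega$ with $v\in V$. Then $V$ acts by
translation, and $H$ acts by conjugation, which is $GF(q)$-linear. \qedsymbol

\medskip

\noindent \textbf{Theorem A} (Gluck [4]) A solvable primitive permutation group
whose order is divisible by $p^2$ is $p$-moderate.

\medskip

The proof, given in Section 2, rests on one lemma.

\medskip

\noindent \textbf{Lemma 1.2} Let $U$ be a finite vector space over $GF(q)$.
There is a set $A\subseteq U\setminus\{0\}$ such that every element of $GL(U)$
which stabilizes $A$ is unipotent.

\medskip

\noindent \textit{Proof.} If $U=0$, take $A=\emptyset$. Otherwise choose
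$0\neq e\in U$. By induction on the dimension,
$\overline{U}=U/\langle e\rangle$ has a subset $\overline{A}$ of the required
kind. Let $B$ be the full preimage of $\overline{A}$ in $U$; it is disjoint
from $\langle e\rangle$. Each element of $\overline{A}$ has $q$ preimages, so
the image of $\sigma(B)$ in $\overline{U}$ is $q\,\sigma(\overline{A})=0$.
Thus $\sigma(B)\in\langle e\rangle$. Put
$$A=\begin{cases} B & \text{if } \sigma(B)\neq 0,\\
B\cup\{e\} & \text{if } \sigma(B)=0.\end{cases}$$
Either way, $\sigma(A)$ is a nonzero multiple of $e$.

Let $g\in GL(U)$ stabilize $A$. Then $g$ fixes $\sigma(A)$, and hence fixes
$e$. So $g$ stabilizes $B=A\setminus\{e\}$, and the map induced by $g$ on
$\overline{U}$ stabilizes $\overline{A}$. This induced map is therefore
unipotent. Since $g$ fixes $e$, it too is unipotent. \qedsymbol

\bigskip

\begin{center}
\textbf{2. Proof of Theorem A}
\end{center}

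\bigskip

\noindent \textbf{Theorem 2.1} Let $G=VH$ be an affine group over $GF(q)$, and
let $p\neq q$ be a prime divisor of $|G|$. Then
$|\mathrm{Stab}_G(\Delta)|_p=p$ for some $\Delta\subseteq V$.

\medskip

\noindent \textit{Proof.} Since $p\neq q$, the group $H$ has elements of order
$p$. Among them choose $t$ so that $U=C_V(t)$ has the largest possible
dimension. Take $v\in V\setminus U$ and put $w=v-vt$. Then $w\neq 0$ and
$$w+wt+\cdots+wt^{p-1}=v-vt^p=0.$$
As $pw\neq 0$, this shows that $w\notin U$. So the $\langle t\rangle$-orbit
$\mathcal O$ of $w$ has size $p$, is disjoint from $U$, and satisfies
$\sigma(\mathcal O)=0$. Let $A\subseteq U$ be given by Lemma 1.2, and put
$$\Delta=A\cup\mathcal O,\qquad S=\mathrm{Stab}_G(\Delta).$$
Then $t\in S$, and it remains to show that $p^2$ does not divide $|S|$.

Suppose that it does. Then $t$ lies in a subgroup $Q\leq S$ of order $p^2$.
Since $Q$ is abelian, it stabilizes the set $U$ of fixed points of $t$. Hence
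it stabilizes both $A=\Delta\cap U$ and $\mathcal O=\Delta\setminus U$. Now $Q$
is transitive on the $p$ points of $\mathcal O$, so some $s\in Q$ of order $p$
fixes $w$.

Write $s$ as $x\mapsto xh+b$, with $h\in H$ and $b\in V$. Since $s$ permutes
$\mathcal O$, summing over $x\in\mathcal O$ gives
$$\sigma(\mathcal O)=\sigma(\mathcal O)h+pb.$$
Thus $pb=0$, so $b=0$ and $s\in H$. The restriction of $s$ to $U$ is now an
element of $GL(U)$ which stabilizes $A$, so it is unipotent. Its order is a
power of $q$ and divides $p$, and hence $s$ is trivial on $U$. But then
$C_V(s)$ contains both $U$ and $w$, contrary to the choice of $t$. \qedsymbol

\medskip

\noindent \textit{Proof of Theorem A.} By Proposition 1.1, the group is an
affine group $G=VH$ over some $GF(q)$. If $p\neq q$, Theorem 2.1 gives a
set-stabilizer $S$ with $|S|_p=p<|G|_p$.

If $p=q$, we argue as in [4]. We have $\dim V\geq 2$, since otherwise $|G|$
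would divide $p(p-1)$. Let $W$ be a one-dimensional subspace of $V$ and let
$S=\mathrm{Stab}_G(W)$. Then $S\cap V=W$, so $p$ divides $|S|$. Also $p$
divides $|V:W|=|SV:S|$, which divides $|G:S|$. Hence
$1<|S|_p<|G|_p$. \qedsymbol

\bigskip

\begin{center}
\textbf{3. Non-solvable affine groups}
\end{center}

\bigskip

Gluck [4] suggests that a primitive group of order divisible by $p^2$ may
always be $p$-moderate, unless it is an alternating or symmetric group in its
natural action. Our proof confirms this for all primitive groups with abelian
socle.

\medskip

\noindent \textbf{Corollary 3.1} Let $G=VH$ be any affine group, not
necessarily solvable or primitive. If $p^2$ divides $|G|$, then $(G,V)$ is
$p$-moderate.

\medskip

\noindent \textit{Proof.} In the proof of Theorem A, solvability and
primitivity served only to show that the group is affine. \qedsymbol

\medskip

\noindent \textit{Remark.} The sharper conclusion of Theorem 2.1 can fail when
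$p=q$. The group $AGL(3,2)$ has order $2^6\cdot 21$. It is $3$-transitive on
eight points, and its two orbits on $4$-subsets consist of the $14$ planes and
the $56$ affine bases. So its orbits on subsets have lengths $1,8,14,28,$ and
$56$, and every set-stabilizer has order divisible by $8$.

\newpage

\begin{center}
\textbf{References}
\end{center}

\bigskip

\noindent \textbf{1}. M. Chan, The maximum distinguishing number of a group,
Electron. J. Combin. 13(2006), R70.

\medskip

\noindent \textbf{2}. S. Dolfi, Large orbits in coprime actions of solvable
groups, Trans. Amer. Math. Soc. 360(2008), 135-152.

\medskip

\noindent \textbf{3}. M. Giudici, M. Liebeck, C. Praeger, J. Saxl, and
P. H. Tiep, Arithmetic results on orbits of linear groups, Trans. Amer. Math.
Soc. 368(2016), 2415-2467.

\medskip

\noindent \textbf{4}. D. Gluck, $p$-Parts of stabilizers in primitive
permutation groups, arXiv:2603.21001, 2026.

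\medskip

\noindent \textbf{5}. D. Holt and Y. Yang, Regular orbits of finite primitive
solvable groups, the final classification, J. Symbolic Comput. 116(2023),
139-145.

\medskip

\noindent \textbf{6}. S. Klav\v{z}ar, T.-L. Wong, and X. Zhu, Distinguishing
labellings of group action on vector spaces and graphs, J. Algebra 303(2006),
626-641.

\end{document}
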